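\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A Simple Construction of Spanners\\ for Directed Transmission Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points in the plane, each with its own positive radius. Their
\emph{transmission graph} $G$ has a directed edge from $p$ to $q$ whenever $q$
is within the radius of $p$. A \emph{$t$-spanner} is a subgraph of $G$ that
preserves the Euclidean lengths of shortest paths up to a factor $t$.

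Kaplan, Mulzer, Roditty, and Seiferth proved that, for fixed $t>1$, a
$t$-spanner with $O(n)$ edges can be found in $O(n(\log n+\log\Psi))$ time,
where $\Psi$ is the largest ratio of two radii, and also in $O(n\log^5 n)$
time. We give a short proof of a stronger statement: a single deterministic
algorithm finds such a spanner in $O(n\log n)$ time and $O(n)$ space, for
arbitrary radii. The proof needs only sorting, balanced trees, and the
well-separated pair decomposition. As a consequence, a BFS tree of $G$ can be
computed in $O(n\log n)$ total time.
\end{abstract}

\section{Introduction}

When the stations of a wireless network have different ranges, one station may
hear another without being able to reply. \emph{Transmission graphs} capture
this asymmetry. The vertices are points in the plane, every point $p$ has a
radius $r_p$, and $p$ has an edge to each other point within distance $r_p$.
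Such a graph is described by $3n$ numbers but can have a quadratic number of
edges. One would therefore like to pass directly from the points and radii to a
sparse subgraph with almost the same distances. A subgraph in which no distance
grows by more than a factor $t$ is called a
\emph{$t$-spanner}~\cite{NarasimhanSmid07}.

Spanners for transmission graphs were studied by Peleg and
Roditty~\cite{PelegRoditty10}. In the plane, a spanner of linear size is easy to
describe by adapting the Yao graph~\cite{Yao82}: around each vertex, keep the
shortest incoming edge in each of a constant number of narrow cones. The
difficulty is to find such edges quickly. Kaplan, Mulzer, Roditty, and
Seiferth~\cite{KMRS18} were the first to do so in near-linear time. Their proof
develops three algorithms in turn. The first uses a quadtree and takes
$O(n\log\Phi)$ time and space, where $\Phi$ is the spread of the points. The
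second adds Euclidean spanners on local cliques and takes
$O(n(\log n+\log\Psi))$ time and $O(n\log\Psi)$ space, where $\Psi$ is the
radius ratio. The third takes $O(n\log^5n)$ time and $O(n)$ space. It augments a
compressed quadtree by means of a well-separated pair decomposition and relies
on a dynamic nearest neighbor structure.

Two other constructions have appeared since. Ashur and
Carmi~\cite{AshurCarmi20} showed that the path-greedy algorithm gives a spanner
of linear size. Their method is very simple, but it takes $O(n^2\log n)$ time.
An and Oh~\cite{AnOh22} compute a variant of the $\Theta$-graph in
$O(n\log^3n)$ time, using a three-level range tree whose nodes store power
diagrams with point location structures. This is the best bound in terms of $n$
that we know of, and their spanner is the one used in recent work on distance
oracles~\cite{AKMR26}. Their algorithm uses superlinear space, and neither
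construction gives the $O(n(\log n+\log\Psi))$ bound.

\paragraph*{Contribution and Organization.}
In Section~\ref{sec:spanners} we construct a $t$-spanner with $O(n)$ edges in
$O(n\log n)$ time and $O(n)$ space. This implies all three spanner theorems
of~\cite{KMRS18}, including their space bounds. The construction needs no
nearest neighbor structure, multi-level range tree, power diagram, or planar
point location, and the stretch bound is a single calculation without cases.
The only geometric result we import is the well-separated pair decomposition of
a point set, which we use as a black box.

The simplification comes from never searching in a cone. We add $O(n)$ shrunken
copies of the given disks, so that every edge is represented by a disk that has
the head of the edge close to its boundary, and hence in a shallow \emph{cap}.
Membership in a cap fixes both the direction and the distance to the center, up
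to a small error. It then suffices for each point to find, in each direction, a
small cap that contains it. After the chords of the caps have been aligned,
this is a search in a sorted list.

Several ingredients come from earlier work. From~\cite{KMRS18} we take the
observation that an edge between two well-separated sets either can be replaced
by an edge from the point of largest radius, or is about as long as the radius
of its tail. We also follow that paper in proving the stretch by the Yao-graph
induction, and in testing presorted points against a lower envelope of arcs.
Descending a binary tree to find the first disk that contains a point appears
in~\cite{AnOh22}, and our treatment of envelopes is the standard
one~\cite{SharirAgarwal95}. Kaminker and Sharir~\cite{KaminkerSharir13} study
the related problem of finding the \emph{largest} disk that contains a query
point. To our knowledge, the reduction to caps and the alignment of their
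chords are new.

In Section~\ref{sec:bfs} we check that the BFS algorithm
of~\cite{CabelloJejcic15,KMRS18} works with our spanner.

\section{Preliminaries and Notation}
\label{sec:prelims}

Throughout, $P\subset\R^2$ is a set of $n\ge2$ \emph{sites}, and each site $p$
has a radius $r_p>0$. We write $|pq|=\|p-q\|$ for Euclidean distance,
$D(c,\rho)$ for the closed disk with center $c$ and radius $\rho$, and $D(p)$
for $D(p,r_p)$. The transmission graph $G$ has an edge $pq$, directed from $p$
to $q$ and of length $|pq|$, for all sites $p\ne q$ with $q\in D(p)$. A subgraph
$H$ of $G$ on $P$ is a $t$-spanner if the shortest path distances satisfy
$d_H(p,q)\le t\,d_G(p,q)$ for all $p,q\in P$.

The \emph{radius ratio} is $\Psi=\max_{p,q}r_p/r_q$, and the \emph{spread}
$\Phi$ is the largest distance between two sites divided by the smallest.
Packing gives $\Phi=\Omega(\sqrt n)$, so a bound of $O(n\log n)$ implies one of
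$O(n\log\Phi)$. We work in the real RAM with square roots. We need neither the
floor function nor general position.

We use the \emph{well-separated pair decomposition} in the following form, in
which each pair is listed in both orders.

\begin{theorem}[Callahan and Kosaraju~\cite{CallahanKo95}]
\label{thm:wspd}
Fix $\eta>0$. In $O(n\log n)$ time and $O(n)$ space, one can compute a binary
tree with $O(n)$ nodes whose leaves are the sites, and $O(n)$ ordered pairs
$(A,B)$ of disjoint sets, each given as the set of sites below a node, such that
\begin{enumerate}[(i)]
\item for any sites $p\neq q$, some pair has $p\in A$ and $q\in B$; and
\item every pair satisfies $\diam(A),\diam(B)\le\eta|ab|$ for all $a\in A$ and
$b\in B$.
\end{enumerate}
\end{theorem}

\section{Spanners for Directed Transmission Graphs}
\label{sec:spanners}

This section proves the following theorem.

\begin{theorem}
\label{thm:main}
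Fix $t>1$. Given $n$ sites in the plane with arbitrary radii, a $t$-spanner for
their transmission graph can be computed deterministically in $O(n\log n)$ time
and $O(n)$ space. Every site has indegree $O(t/(t-1))$ in the spanner, so there
are $O(n)$ edges.
\end{theorem}

We use the constants
\[
\eps=\frac{1-1/t}{3},\qquad \lambda=\frac{\eps^2}{6},\qquad
k=\bigl\lceil\pi/\sqrt\lambda\,\bigr\rceil .
\]
Thus $\eps<1/3$, $\lambda<1/54$, and $k=O(t/(t-1))$. Let $U$ be a set of $k$
equally spaced unit vectors. Every nonzero vector $v$ makes an angle of at most
$\sqrt\lambda$ with some $u\in U$, and for this $u$,
\begin{equation}
\label{eq:direction}
\langle v,u\rangle\ge(1-\lambda/2)\|v\|.
\end{equation}

Let $u\in U$. The \emph{$u$-cap of depth $\delta$} of a disk $D(c,\rho)$
consists of the points $q$ of the disk with
$\langle q-c,u\rangle\ge(1-\delta)\rho$. Every such point satisfies
\begin{equation}
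\label{eq:cap}
\|(q-c)-\rho u\|\le\sqrt{2\delta}\,\rho,
\end{equation}
because the square of the left side is
$|cq|^2-2\rho\langle q-c,u\rangle+\rho^2\le2\delta\rho^2$. We call the cap of
depth $\lambda$ \emph{thin} and the cap of depth $3\lambda$ \emph{thick}. The
next definition says what it means to represent all edges of $G$ by caps.

\begin{definition}
\label{def:cover}
A finite set $\D$ of disks is a \emph{cap cover} for $G$ if
\begin{enumerate}[(i)]
\item every disk $D(c,\rho)\in\D$ has $c\in P$ and $0<\rho\le r_c$; and
\item for every edge $pq$ of $G$, there are $D(c,\rho)\in\D$ and $u\in U$ such
that $|pc|\le\lambda\rho$ and $q$ lies in the thin $u$-cap of $D(c,\rho)$.
\end{enumerate}
\end{definition}

We first give a rule that turns a cap cover into a spanner. We then find a cap
cover of linear size, and finally we implement the rule.

\paragraph*{From a Cover to a Spanner.}
Let $\D$ be a cap cover. For each direction $u\in U$ and each site $q$, we
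\emph{select} at most one disk of $\D$, subject to two conditions.
\begin{enumerate}
\item[(S1)] If a disk is selected, then its thick $u$-cap contains $q$.
\item[(S2)] If the thin $u$-cap of some $D\in\D$ contains $q$, then a disk is
selected, and its radius is at most the radius of $D$.
\end{enumerate}
For example, we could select the smallest disk whose thin $u$-cap contains $q$.
The slack in (S1) is there to make the selection fast.

Whenever a disk with center $c'$ is selected for $q$, we put the edge $c'q$ into
$H$. A thick cap does not contain the center of its disk, so $c'\neq q$, and
$c'q$ is an edge of $G$ by Definition~\ref{def:cover}(i). Hence $H$ is a
subgraph of $G$ with indegree at most $k$.

\begin{lemma}
\label{lem:step}
For every edge $pq$ of $G$, there is an edge $c'q$ of $H$ with
$|pc'|\le|pq|-|c'q|/t$.
\end{lemma}

\begin{proof}
Take $D(c,\rho)$ and $u$ from Definition~\ref{def:cover}(ii). By (S2), a disk
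$D(c',\rho')$ with $\mu:=\rho'/\rho\le1$ is selected for $u$ and $q$. We apply
\eqref{eq:cap} to its thick cap and to the thin cap of $D(c,\rho)$. Since
$|pc|\le\lambda\rho$, this gives
\begin{align*}
\|(q-c')-\rho'u\|&\le\sqrt{6\lambda}\,\rho'=\eps\rho',\\
\|\mu(q-p)-\rho'u\|=\mu\,\|(q-p)-\rho u\|
&\le\bigl(\sqrt{2\lambda}+\lambda\bigr)\rho'\le\eps\rho'.
\end{align*}
So the vectors $\mu(q-p)$ and $q-c'$ differ by at most $2\eps\rho'$, and
$\mu|pq|\ge(1-\eps)\rho'$. Writing
$c'-p=(1-\mu)(q-p)+\bigl(\mu(q-p)-(q-c')\bigr)$, we obtain
\[
|pc'|\le(1-\mu)|pq|+2\eps\rho'\le|pq|-(1-3\eps)\rho'=|pq|-\rho'/t .
\]
Finally, $\rho'\ge|c'q|$.
\end{proof}

\begin{lemma}
\label{lem:spanner}
For all sites $p$ and $q\in D(p)$, there is a path from $p$ to $q$ in $H$ that
has length at most $t|pq|$ and stays in $D(p)$. In particular, $H$ is a
$t$-spanner for $G$.
\end{lemma}

\begin{proof}
Fix $p$, and use induction on the sites $q\in D(p)$ in order of their distance
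from $p$. The case $q=p$ is trivial. Otherwise, let $c'q$ be the edge from
Lemma~\ref{lem:step}. Then $|pc'|<|pq|$, so the induction hypothesis gives a path
from $p$ to $c'$ in $D(p)$. Appending $c'q$ gives a path of length at most
$t|pc'|+|c'q|\le t|pq|$. For the second claim, replace each edge of a shortest
path in $G$ by such a path.
\end{proof}

\paragraph*{Finding the Cover.}
The given disks already cover the edges $pq$ whose length is close to $r_p$. One
more disk per well-separated pair covers all the others.

\begin{lemma}
\label{lem:cover}
A cap cover with $O(n)$ disks can be found in $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:wspd} with $\eta=\lambda/4$. In one bottom-up pass, find
a site of largest radius below each node. For each pair $(A,B)$, let $a\in A$
and $b\in B$ be these sites, and set
\[
D_{A,B}=D\bigl(a,\ \min\{r_a,\,(1+\eta)|ab|\}\bigr).
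\]
Let $\D$ consist of the disks $D_{A,B}$ and the disks $D(p)$, $p\in P$. The
bounds on size, time and space are clear, and so is
Definition~\ref{def:cover}(i).

Let $pq$ be an edge of $G$. We claim that some $D(c,\rho)\in\D$ satisfies
\[
|pc|\le\eta|cq|\qquad\text{and}\qquad|cq|\le\rho\le(1+\eta)^2|cq| .
\]
Take a pair with $p\in A$ and $q\in B$, and its sites $a$ and $b$. If
$|aq|\le r_a$, then $D_{A,B}$ will do, since Theorem~\ref{thm:wspd}(ii) gives
$|pa|\le\eta|aq|$ and $|aq|\le(1+\eta)|ab|\le(1+\eta)^2|aq|$. Otherwise,
\[
|pq|\le r_p\le r_a<|aq|\le(1+\eta)|pq|,
\]
and $D(p)$ will do. This proves the claim.

The disk from the claim contains $q$ and has $|pc|\le\lambda\rho$. Also,
$|cq|\ge(1-2\eta)\rho=(1-\lambda/2)\rho$. By \eqref{eq:direction}, some $u\in U$
satisfies $\langle q-c,u\rangle\ge(1-\lambda/2)^2\rho\ge(1-\lambda)\rho$, so $q$
lies in the thin $u$-cap.
\end{proof}

\paragraph*{Computing the Edges.}
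We handle the $k$ directions one at a time. Fix $u\in U$, and rotate the plane
so that $u=(0,-1)$. Consider a disk $D$ of radius $\rho$, let $z$ be the
$y$-coordinate of its lowest point, and let $w=\lambda\rho$. For $h\in[z,z+3w]$,
we call $D\cap\{y\le h\}$ the \emph{slice} of $D$ with \emph{height} $h$. The
\emph{radius} of this slice is $\rho$. The thin cap is the slice with height
$z+w$, and the thick cap is the slice with height $z+3w$.

We would like each site $q$ to choose, among the slices that contain it, one of
least height. If every disk were cut at a height of its own, this could fail,
because the chord of a huge disk might pass just above $q$. We therefore make
small disks reuse the heights of large ones.

\begin{enumerate}
\item Start with $Y=\emptyset$. For each $D\in\D$ in order of non-increasing
radius, with $z$ and $w$ as above:
\begin{enumerate}[(a)]
\item if $Y\cap[z+w,z+3w]=\emptyset$, insert $z+2w$ into $Y$;
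\item for each $h\in Y\cap[z,z+3w]$, create the slice of $D$ with height $h$.
\end{enumerate}
\item Sort the slices by increasing height, and break ties by increasing radius.
\item For each site $q$, find the first slice that contains $q$, if there is
one, and select its disk.
\end{enumerate}

\begin{lemma}
\label{lem:slices}
This selection satisfies \textup{(S1)} and \textup{(S2)}. If $|\D|=O(n)$, then
Steps 1 and 2 create $O(n)$ slices and take $O(n\log n)$ time and $O(n)$ space.
\end{lemma}

\begin{proof}
Every slice lies in the thick cap of its disk, which gives (S1). For (S2), let
$q=(x,y)$ lie in the thin cap of $D$, so that $z\le y\le z+w$. Let $Y_D$ be the
set $Y$ just after $D$ is processed. It meets $[z+w,z+3w]$, so it has a smallest
element $h\ge y$, and $h\le z+3w$. Hence the slice $K$ of $D$ with height $h$ is
created, and it contains $q$. Now let $K'$ be a slice of larger radius that
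contains $q$. It was created before $K$, so its height lies in $Y_D$. This height
is at least $y$, and therefore at least $h$. Thus $K'$ comes after $K$ in the
sorted list, which proves (S2).

A number inserted into $Y$ is more than $w$ away from all earlier ones, and $w$
never increases. So all gaps in $Y$ exceed the current $w$, and each disk yields
at most three slices. If we keep $Y$ in a balanced search tree, each disk takes
$O(\log n)$ time.
\end{proof}

For Step 3, we describe the slices by functions defined on all of $\R$. Extend
the bottom quarter of the unit circle by its two tangent rays, that is, let
\[
\varphi(x)=\begin{cases}-\sqrt{1-x^2}&\text{if }|x|\le1/\sqrt2,\\
|x|-\sqrt2&\text{otherwise.}\end{cases}
\]
This function is convex and differentiable. For a slice $K$ with height $h$ of
the disk with center $(\alpha,\beta)$ and radius $\rho$, let
$f_K(x)=\beta+\rho\,\varphi\bigl((x-\alpha)/\rho\bigr)$. Since
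$1-3\lambda>1/\sqrt2$, the line $y=h$ passes below both rays of $f_K$. Hence
\begin{equation}
\label{eq:slice}
(x,y)\in K\quad\Longleftrightarrow\quad f_K(x)\le y\le h .
\end{equation}

The \emph{envelope} of a set of slices is the function $\min_Kf_K$. The
\emph{winner} at $x$ is the slice that attains this minimum. To break ties, we
fix one order of all slices by non-decreasing radius and prefer the earliest
slice. We store an envelope as the sorted list of its \emph{pieces}, the maximal
intervals with a common winner. Intervals may be unbounded or single points.

\begin{lemma}
\label{lem:envelope}
The envelope of $m$ slices has at most $2m-1$ pieces. Given the envelopes of two
disjoint sets with $m$ slices in total, the envelope of their union can be
computed in $O(m)$ time.
\end{lemma}

\begin{proof}
Number the functions $f_1,\dots,f_m$ in the tie-breaking order, so that
$\rho_1\le\dots\le\rho_m$. For $i<j$,
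\[
(f_i-f_j)'(x)=\varphi'\Bigl(\frac{x-\alpha_i}{\rho_i}\Bigr)
-\varphi'\Bigl(\frac{x-\alpha_j}{\rho_j}\Bigr).
\]
The first argument minus the second is a non-decreasing function of $x$, and
$\varphi'$ is non-decreasing. So $f_i-f_j$ is non-increasing up to some point of
$[-\infty,\infty]$ and non-decreasing after it. It follows that
$I_{ij}=\{x\mid f_i(x)\le f_j(x)\}$ is a possibly empty interval. We can compute
it in $O(1)$ time, as each graph consists of a circular arc and two rays.

The first slice wins exactly on the interval $\bigcap_{j>1}I_{1j}$. Adding it to
the other slices thus increases the number of pieces by at most two, and the
bound follows by induction. To merge two envelopes, scan their common refinement
from left to right. Each of its $O(m)$ intervals has two candidates $i<j$, and
$I_{ij}$ decides between them. Then join adjacent intervals that have the same
winner.
\end{proof}

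\begin{lemma}
\label{lem:search}
For a list of $O(n)$ slices, Step 3 can be carried out in $O(n\log n)$ time and
$O(n)$ space.
\end{lemma}

\begin{proof}
Sort the sites by $x$-coordinate. To save space, cut the list from Step 2 into
$O(\log n)$ blocks of at most $\lceil n/\log n\rceil$ consecutive slices. We
process the blocks in order and reuse the memory.

For the current block, build a balanced binary tree whose leaves are its slices
in list order. Each node $v$ stores the envelope $F_v$ and the largest height
$h_v$ of the slices below it. By Lemma~\ref{lem:envelope}, merging bottom-up
takes $O(n/\log n)$ time and space per level, and so $O(n)$ for the whole tree.

Next, go through the sites that have no slice yet, in order of $x$-coordinate.
For a site $q=(x,y)$, say that a node $v$ \emph{passes} if $F_v(x)\le y\le h_v$.
Search the tree depth-first from left to right, skip the subtree of any node that
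does not pass, and stop at the first leaf that passes. By \eqref{eq:slice}, a
leaf passes exactly if its slice contains $q$, and in this case all its ancestors
pass too. Thus we find the first slice that contains $q$.

We claim that $q$ visits $O(\log n)$ nodes in all blocks together. Let $v$ be a
visited node that passes. If all slices below $v$ have height at least $y$, then
the winner of $F_v$ at $x$ contains $q$, so the search ends below $v$. Otherwise,
since $h_v\ge y$, the first slice of the whole list with height at least $y$ lies
below $v$. The visited nodes that pass therefore lie on at most two root-to-leaf
paths. Every other visited node is a child of one of them or one of the
$O(\log n)$ roots. This proves the claim.

To evaluate $F_v(x)$, we keep a pointer to the current piece of $F_v$. The sites
arrive in order of $x$-coordinate, so this pointer only moves to the right. Hence
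all pointer moves take $O(n)$ time per block, and apart from them each visit
takes $O(1)$ time. The total time is $O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a cap cover with Lemma~\ref{lem:cover}, and run Steps 1--3 for each of
the $k$ directions. By Lemmas~\ref{lem:slices} and~\ref{lem:search}, this takes
$O(n\log n)$ time and $O(n)$ space, and the selection satisfies (S1) and (S2).
The resulting graph $H$ has indegree at most $k$, and it is a $t$-spanner by
Lemma~\ref{lem:spanner}.
\end{proof}

\section{Application: BFS Trees}
\label{sec:bfs}

Kaplan et al.~\cite{KMRS18} compute an exact breadth first search (BFS) tree from
their spanner, adapting a method of Cabello and
Jej\v{c}i\v{c}~\cite{CabelloJejcic15} for unit disks. Their argument needs only
the paths of Lemma~\ref{lem:spanner}, and we repeat it for completeness. It uses
one more standard tool: a power diagram of $m$ disks with a point location
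structure can be built in $O(m\log m)$ time, and it then finds in $O(\log m)$
time a disk that contains a query point, if there is
one~\cite{ImaiEtAl85,Kirkpatrick83}.

\begin{theorem}
Given $n$ sites with arbitrary radii and a site $s$, a BFS tree of the
transmission graph with root $s$ can be computed in $O(n\log n)$ time.
\end{theorem}

\begin{proof}
Build $H$ for $t=2$. Let $W_i$ be the set of sites at hop distance $i$ from $s$
in $G$, so $W_0=\{s\}$. Suppose that $W_0,\dots,W_i$ are known. A site belongs to
$W_{i+1}$ exactly if it is in none of these sets and lies in $D(p)$ for some
$p\in W_i$. With a power diagram for $W_i$, we can test this and find a parent
$p$ in $O(\log n)$ time. We search $H$ from $W_i$ and enter only sites that pass
the test.

This search finds every $q\in W_{i+1}$. Indeed, take $p\in W_i$ with $q\in D(p)$,
and the path from Lemma~\ref{lem:spanner}. Its vertices lie in $D(p)$, so they
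have hop distance at most $i+1$. The last one with hop distance at most $i$ is
followed only by sites of $W_{i+1}$, and so it lies in $W_i$.

The outgoing edges of a site are scanned in at most two rounds, and each site
occurs in at most one power diagram. Since $H$ has $O(n)$ edges, the time bound
follows.
\end{proof}

\section{Conclusion}

Replacing cones by caps gives one short construction that covers all spreads and
all radius ratios. In particular, it answers the question in~\cite{KMRS18} for a
simpler algorithm without dynamic nearest neighbors, while keeping linear space.
If all radii are large, then $G$ is the complete Euclidean graph, for which
finding a spanner of linear size takes $\Omega(n\log n)$ time in the algebraic
computation tree model~\cite{ChenDasSmid01}. The running time of
Theorem~\ref{thm:main} matches this bound. The hidden constants are polynomial in
$t/(t-1)$, and we have not tried to optimize them.

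We have not revisited the second application in~\cite{KMRS18}, to geometric
reachability oracles. There the target may be any point of the plane, whereas a
cap cover accounts only for edges that end at sites.

\begin{thebibliography}{99}

\bibitem{AKMR26}
S.~An, A.~Kadria, W.~Mulzer, and L.~Roditty.
\newblock Reachability and distance oracles for transmission graphs.
\newblock \texttt{arXiv:2612.07063}, 2026.

\bibitem{AnOh22}
S.~An and E.~Oh.
\newblock Reachability problems for transmission graphs.
\newblock {\em Algorithmica}, 84, 2022. \texttt{arXiv:2106.04973}.

\bibitem{AshurCarmi20}
S.~Ashur and P.~Carmi.
\newblock $t$-spanners for transmission graphs using the path-greedy algorithm.
\newblock In {\em 36th European Workshop on Computational Geometry (EuroCG)},
2020.

\bibitem{CabelloJejcic15}
S.~Cabello and M.~Jej\v{c}i\v{c}.
\newblock Shortest paths in intersection graphs of unit disks.
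\newblock {\em Comput. Geom.}, 48(4):360--367, 2015.

\bibitem{CallahanKo95}
P.~B. Callahan and S.~R. Kosaraju.
\newblock A decomposition of multidimensional point sets with applications to
$k$-nearest-neighbors and $n$-body potential fields.
\newblock {\em J. ACM}, 42(1):67--90, 1995.

\bibitem{ChenDasSmid01}
D.~Z. Chen, G.~Das, and M.~Smid.
\newblock Lower bounds for computing geometric spanners and approximate shortest
paths.
\newblock {\em Discrete Appl. Math.}, 110:151--167, 2001.

\bibitem{ImaiEtAl85}
H.~Imai, M.~Iri, and K.~Murota.
\newblock Voronoi diagram in the Laguerre geometry and its applications.
\newblock {\em SIAM J. Comput.}, 14(1):93--105, 1985.

\bibitem{KaminkerSharir13}
T.~Kaminker and M.~Sharir.
\newblock Finding the largest disk containing a query point in logarithmic time
with linear storage.
\newblock \texttt{arXiv:1310.3388}, 2013.

\bibitem{KMRS18}
H.~Kaplan, W.~Mulzer, L.~Roditty, and P.~Seiferth.
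\newblock Spanners for directed transmission graphs.
\newblock {\em SIAM J. Comput.}, 47(4):1585--1609, 2018.
\texttt{arXiv:1601.07798}.

\bibitem{Kirkpatrick83}
D.~Kirkpatrick.
\newblock Optimal search in planar subdivisions.
\newblock {\em SIAM J. Comput.}, 12(1):28--35, 1983.

\bibitem{NarasimhanSmid07}
G.~Narasimhan and M.~Smid.
\newblock {\em Geometric Spanner Networks}.
\newblock Cambridge University Press, 2007.

\bibitem{PelegRoditty10}
D.~Peleg and L.~Roditty.
\newblock Localized spanner construction for ad hoc networks with variable
transmission range.
\newblock {\em ACM Trans. Sensor Networks}, 7(3):25:1--25:14, 2010.

\bibitem{SharirAgarwal95}
M.~Sharir and P.~K. Agarwal.
\newblock {\em Davenport--Schinzel Sequences and Their Geometric Applications}.
\newblock Cambridge University Press, 1995.

\bibitem{Yao82}
A.~C.-C. Yao.
\newblock On constructing minimum spanning trees in $k$-dimensional spaces and
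related problems.
\newblock {\em SIAM J. Comput.}, 11(4):721--736, 1982.

\end{thebibliography}
\end{document}
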